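\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\V{\operatorname{Var}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\G{\mathcal{E}}
\def\nor{\mathrm{N}}
\def\poi{\operatorname{Poi}}
\def\ent{\operatorname{Ent}}
\def\ve{\varepsilon}

\begin{document}

\title{Exact criteria for consistent estimation in supercritical controlled branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for two supercritical controlled branching processes to be distinguishable from one trajectory. The offspring distribution needs only a finite variance, and the control function is subject to no divisibility assumption and no variance bound. For asymptotically normal controls the condition involves only conditional means and variances, and it sharpens the non-existence theorem of Braunsteins, Hautphenne and Kerlidis to an equivalence. For known controls it shows that Lockhart's theorem holds when $\E\,\xi^2(\log^+\xi)^{1/2}<\infty$, and that the exponent $1/2$ is optimal. In a random environment, demographic stochasticity is invisible in population counts exactly when the environment has finite differential entropy. We also construct consistent estimators in each of these three settings.
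\end{abstract}

\textit{Keywords:} controlled branching process, consistent estimation, Hellinger distance, entropy.

\smallskip
MSC: 60J80, 62M05, 60G30.

\section{Introduction}

A \textit{controlled branching process} (CBP) is a population model in which a random mechanism selects the number of individuals that reproduce \cite{SZ,Yanev}. Its generation sizes satisfy
\[
Z_n=\sum_{i=1}^{\phi_n(Z_{n-1})}\xi_{n,i},\qquad n\ge1,
\]
where the $\xi_{n,i}$ are copies of an offspring variable $\xi$, the $\phi_n(z)$ are copies of a control variable $\phi(z)$, and all these $\N_0$-valued variables are independent. The choice $\phi(z)=z$ gives the Bienaym\'e--Galton--Watson process (BGWP).

Let $\Pi$ be a class of CBPs and $\theta:\Pi\to\R^d$ a parameter. An estimator $\hat\theta_n$, computed from the observations up to time $n$, is \textit{weakly} (\textit{strongly}) \textit{consistent} if it converges to $\theta$ in probability (almost surely) on $\G:=\{Z_n\to\infty\}$, for every process in $\Pi$ and every initial size $z\ge1$. Braunsteins, Hautphenne and Kerlidis \cite{BHK} asked which parameters admit such an estimator in three scenarios:
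\begin{itemize}
\item \textbf{S1}: population sizes are observed and the control is known;
\item \textbf{S2}: population sizes are observed and the control is unknown;
\item \textbf{S3}: the progenitor numbers $\phi_n(Z_{n-1})$ are observed as well.
\end{itemize}

For BGWPs the offspring mean and variance can be estimated \cite{Heyde}, and Lockhart \cite{Lockhart} proved under mild conditions that essentially nothing else can. Wei and Winnicki \cite{WW} extended this to processes with immigration. Hellinger integrals and asymptotic distinguishability for Poisson offspring and immigration were studied in \cite{KS}. Controls with a random slope are treated in \cite{GMPV}, from the point of view of large deviations.

The closest earlier work is \cite{BHK}, which builds on the total variation bounds of \cite{BHK2}. Its main non-existence result \cite[Theorem 3.8]{BHK} assumes that $\xi$ has a finite third moment, that the first three cumulants of $\phi(z)$ are $O(z)$, and that $\phi(z)$ is \textit{linearly divisible}, that is, a sum of $\Theta(z)$ i.i.d.\ variables. It states that no consistent estimator separates two processes whose one-step means and variances differ by $O(z^{r/2})$ and $O(z^r)$ respectively, for some $r<1$. This is a sufficient condition only. Two directions are left open in \cite[Section 4]{BHK}: controls that are not linearly divisible, and controls whose variance grows faster than linearly.

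Theorem \ref{thm:main} below gives a condition that is necessary and sufficient, covers both directions, and requires only a finite offspring variance. We then evaluate it.
\begin{itemize}
\item In \textbf{S1} we find the exact condition on the offspring distributions (Theorem \ref{thm:known}) and the optimal logarithmic moment in Lockhart's theorem (Corollary \ref{cor:lockhart}).
\item In \textbf{S2} we obtain an exact criterion in terms of two moments, for a class of controls that contains the class of \cite{BHK} and allows superlinear variance (Theorem \ref{thm:moments}).
\item For a random environment, where the variance of the control is typically of order $z^2$, the answer is decided by entropy (Theorem \ref{thm:env}).
\item In \textbf{S3} we obtain an exact criterion with no regularity assumption on the control (Theorem \ref{thm:prog}).
\end{itemize}
These results contain the non-existence theorems \cite[Theorems 3.4, 3.8, 3.12]{BHK}. They concern pairs of processes, and they characterise the estimable parameters of every countable class. Proposition \ref{prop:uncountable} shows that no pairwise condition can do so for all classes. For three natural uncountable classes we construct estimators directly (Theorems \ref{thm:est1}, \ref{thm:est2} and \ref{thm:est3}).

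Several of our tools are classical. The use of Hellinger series is due to Kakutani \cite{Kakutani} and to Kabanov, Liptser and Shiryaev \cite{KLS}. The idea of comparing transitions with normal laws along a geometrically growing path is taken from \cite{BHK}. That truncated variances give summable errors in the central limit theorem goes back, for the Kolmogorov distance, to \cite{FKK}. We also use the square-root transformation \cite{Bartlett}, Lindeberg's replacement method, de Bruijn's identity \cite{Barron}, and Ingster's method of random signs \cite{IS}.

Section \ref{sec:motivation} explains the criterion informally. Section \ref{sec:results} states the results and Section \ref{sec:conclusion} discusses them. The criteria are proved in Section \ref{sec:proofs}, and the consistency of the estimators in Section \ref{sec:consistency}.

\section{Motivation}\label{sec:motivation}

This section is heuristic and is not used in the proofs. Let $m$ and $\sigma^2$ be the mean and variance of $\xi$, and let $N$ be standard normal. Given many progenitors, the next generation is close in law to $m\phi+\sigma\sqrt\phi\,N$, so that
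\[
2\sqrt{Z_1}\quad\text{is close in law to}\quad 2\sqrt{m\phi(z)}+\frac{\sigma}{\sqrt m}\,N .
\]
On the square-root scale we thus observe the control through additive Gaussian noise of constant size. This does not require the control to be approximately normal.

Each generation contributes information of the order of the squared Hellinger distance $h(z)$ between the two one-step laws. A growing population spends a bounded expected time in each interval $[2^j,2^{j+1})$, so the total information behaves like $\sum_j h(2^j)$. The boundary should therefore lie near $h(z)=1/\log z$, well beyond any polynomial rate. On this scale the slow convergence of the truncated offspring variance can also be detected, and we must keep track of it.

\section{Estimation for supercritical CBPs}\label{sec:results}

\subsection{A criterion for distinguishing two processes}\label{sec:framework}

Write $\P_z$ for the law of a process started at $z$. Put $\ve(z):=\E\phi(z)$, $\nu^2(z):=\V\phi(z)$ and
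\[
s^2(z):=\E\big[(\xi-m)^2;\ (\xi-m)^2\le z\big],
\]
so that $s^2(z)\uparrow\sigma^2$. Subscripts $Z$ and $X$ indicate the process to which a quantity belongs. Throughout, $N$ is a standard normal variable independent of everything else.

\begin{definition}
A function $g:\N_1\to[0,\infty)$ is
\begin{itemize}
\item \textit{negligible} if $\sum_{j\ge0}\max_{2^j\le z<2^{j+1}}g(z)<\infty$;
\item \textit{persistent} if $\sum_{j\ge0}\min_{2^j\le z\le K2^j}g(z)=\infty$ for every $K\ge2$;
\item \textit{$Z$-summable} if $\P_z\big(\G,\ \sum_n g(Z_n)<\infty\big)>0$ for some $z\ge1$, where $g(0):=0$.
\end{itemize}
\end{definition}

Finitely many values of $g$ do not affect these properties. If $g$ has bounded variation, its oscillations over the intervals $[2^j,K2^j]$ have a finite sum. Hence
\begin{equation}\label{eq:bv}
\text{$g$ of bounded variation is negligible if }\sum_z\frac{g(z)}z<\infty,\text{ and persistent otherwise.}
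\end{equation}

\textbf{All processes in this paper are assumed to satisfy the following conditions.}
\begin{itemize}
\item[(A1)] $0<\sigma^2<\infty$, and $\xi$ has lattice size one: the differences of its possible values have greatest common divisor one.
\item[(A2)] $\sup_{z\ge1}\ve(z)/z<\infty$.
\item[(A3)] There are an integrable variable $\Lambda$ with $\E\Lambda>0$ and a negligible function $\delta$ such that $\P(m\phi(z)<ze^x)\le\P(\Lambda<x)+\delta(z)$ for all $x\in\R$ and $z\ge1$.
\end{itemize}
Condition (A3) expresses supercriticality. By Chebyshev's inequality it holds with a constant $\Lambda$ if $\liminf m\ve(z)/z>1$ and $\nu^2(z)/z^2$ is negligible. This covers the setting of \cite{BHK}, where $\nu^2(z)=O(z)$. A non-constant $\Lambda$ allows random environments. Note that (A2) and (A3) give $\ve(z)\asymp z$ as $z\to\infty$. Some statements simplify under the additional condition
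\begin{equation}\tag{T}\label{eq:T}
\E\big[\xi^2(\log^+\xi)^{1/2}\big]<\infty .
\end{equation}

\begin{lemma}\label{lem:paths}
We have $\P_z(\G)\to1$ as $z\to\infty$. For every initial size, almost surely on $\G$:
\begin{enumerate}
\item[(i)] $\sum_ng(Z_n)<\infty$ if $g$ is negligible;
\item[(ii)] $\sum_ng(Z_n)=\infty$ if $g$ is persistent;
\item[(iii)] $\sup\{Z_k/Z_l: k\le n/2,\ l\ge3n/4\}\to0$ exponentially fast in $n$.
\end{enumerate}
\end{lemma}

In particular, negligible functions are $Z$-summable and persistent ones are not.

We call two processes \textit{distinguishable} if, for every common initial size $z\ge1$, the laws of their observed trajectories, restricted to $\G$, are mutually singular. Otherwise they are \textit{indistinguishable}. Except in \textbf{S3}, only population sizes are observed.

\begin{proposition}\label{prop:est}
If $\theta$ has a weakly consistent estimator on $\Pi$, then any two members of $\Pi$ with different values of $\theta$ are distinguishable. If $\Pi$ is countable, this property conversely implies that $\theta$ has a strongly consistent estimator.
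\end{proposition}

Let $H^2(P,Q):=1-\int\sqrt{dP\,dQ}$ be the squared Hellinger distance, and define
\[
\Gamma(z):=\L\Big(2\sqrt{m\phi(z)}+\frac{s(z)}{\sqrt m}\,N\Big),
\]
where $\L$ denotes the law. Our main result is the following.

\begin{theorem}\label{thm:main}
Two CBPs $Z$ and $X$ are indistinguishable if and only if $z\mapsto H^2(\Gamma_Z(z),\Gamma_X(z))$ is $Z$-summable. If both satisfy \eqref{eq:T}, then $s(z)$ may be replaced by $\sigma$ in the definition of $\Gamma$.
\end{theorem}

Countability cannot be dropped from Proposition \ref{prop:est}.

\begin{proposition}\label{prop:uncountable}
There are a class $\Pi$ and a parameter $\theta:\Pi\to\{0,1\}$ such that any two members with different values of $\theta$ are distinguishable, but $\theta$ has no weakly consistent estimator.
\end{proposition}

\subsection{Known control functions}\label{sec:known}

\begin{theorem}\label{thm:known}
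Let $Z$ and $X$ have the same control function. They are indistinguishable if
\begin{equation}\label{eq:offspring}
m_Z=m_X\qquad\text{and}\qquad\sum_{z\ge1}\frac{(s_Z^2(z)-s_X^2(z))^2}{z}<\infty .
\end{equation}
If $\nu^2(z)=O(z)$, then \eqref{eq:offspring} is also necessary.
\end{theorem}

\begin{corollary}\label{cor:lockhart}
Two CBPs that satisfy \eqref{eq:T} and have the same control, offspring mean and offspring variance are indistinguishable. This is false, even for BGWPs, if the exponent $1/2$ in \eqref{eq:T} is replaced by any smaller number.
\end{corollary}

Lockhart's theorem therefore fails if only a finite variance is assumed. The variance itself remains estimable. Suppose that $\nu^2(z)=O(z)$, and fix $t>0$ with $t^2\nu^2(z)\le\ve(z)$ for all large $z$. Then
\begin{equation}\label{eq:c}
c(z):=\E\cos\Big(t\,\frac{\phi(z)-\ve(z)}{\sqrt{\ve(z)}}\Big)\ge\frac12
\end{equation}
for large $z$. With sums over $n/4<k\le n/2$, define
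\[
\hat m_n:=\frac{Z_n}{\ve(Z_{n-1})},\qquad
\hat R_{k,n}:=\frac{Z_{k+1}/\hat m_n-\ve(Z_k)}{\sqrt{\ve(Z_k)}},\qquad
\hat\sigma_n^2:=-\frac{2\hat m_n^2}{t^2}\log\frac{\sum_k\cos(t\hat R_{k,n})}{\sum_kc(Z_k)} .
\]
Here and below, an estimator is set to zero when its formula is undefined.

\begin{theorem}\label{thm:est1}
If the control is known and $\nu^2(z)=O(z)$, then $(\hat m_n,\hat\sigma_n^2)$ is strongly consistent for $(m,\sigma^2)$.
\end{theorem}

For comparison, when $m$ is unknown, \cite[Theorem 3.5]{BHK} gives a weakly consistent estimator of $\sigma^2$ under fourth moment assumptions on both $\xi$ and $\phi$.

\subsection{Unknown control functions}\label{sec:unknown}

Theorem \ref{thm:main} applies to arbitrary controls. It reduces to a condition on moments when the control looks normal after smoothing on the scale $\sqrt z$.

\begin{definition}
A control is \textit{asymptotically normal} if $\nu^2(z)/z^2$ is negligible and, for every $c>0$, so is
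\[
H^2\Big(\L\big(\phi(z)+\sqrt{cz}\,N\big),\ \nor\big(\ve(z),\nu^2(z)+cz\big)\Big).
\]
\end{definition}

\begin{lemma}\label{lem:normal}
A control is asymptotically normal in each of the following cases.
\begin{enumerate}
\item[(i)] $\phi(z)$ is a sum of independent variables $\chi_i^{(z)}$, and both $\nu^2(z)/z^2$ and $z^{-3/2}\sum_i\E|\chi_i^{(z)}-\E\chi_i^{(z)}|^3$ are negligible. This includes all controls allowed in \cite[Theorem 3.8]{BHK}.
\item[(ii)] $\phi(z)$ is negative binomial for large $z$, and $\nu(z)/z$ is negligible.
\end{enumerate}
\end{lemma}

Put $\mu(z):=m\ve(z)$, $v(z):=m^2\nu^2(z)+s^2(z)\ve(z)$ and
\[
d^2(z):=\frac{(\mu_Z(z)-\mu_X(z))^2}{v_Z(z)+v_X(z)}+\bigg(\frac{v_Z(z)-v_X(z)}{v_Z(z)+v_X(z)}\bigg)^2 .
\]

\begin{theorem}\label{thm:moments}
Two CBPs with asymptotically normal controls are indistinguishable if and only if $d^2$ is $Z$-summable. If $d$ is eventually within constant factors of a monotone function, this means that
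\[
\sum_z\frac{d^2(z)}{z}<\infty .
\]
If both processes satisfy \eqref{eq:T}, then $v(z)$ may be replaced by $\V(Z_1\mid Z_0=z)$.
\end{theorem}

The hypotheses of \cite[Theorem 3.8]{BHK} give $d^2(z)=O(z^{r-1})$. By Theorem \ref{thm:moments}, the bound $d(z)=O((\log z)^{-p})$ already suffices when $p>1/2$, and it does not suffice when $p=1/2$.

\begin{exmp}
Fix an offspring distribution with $m>1$, and let $\phi(z)\sim\poi(z+a\sqrt z\,w(z))$, where $w(z)=(\log(z+2))^{-p}$, $p\ge0$ is known, and $a\ge0$ is unknown. Two values of $a$ give $d\asymp w$, so $a$ has no consistent estimator when $p>1/2$. When $p\le1/2$ we have $\sum_kw(Z_k)^2=\infty$ on $\G$, and the martingale strong law \cite[Theorem 2.18]{HH} shows that
\[
\hat a_n:=\frac{\sum_{k<n}w(Z_k)(Z_{k+1}-mZ_k)/\sqrt{Z_k}}{m\sum_{k<n}w(Z_k)^2}
\]
is strongly consistent. The case $p=0$ is the boundary case not decided in \cite[Example 3.9]{BHK}.
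\end{exmp}

\begin{exmp}\label{ex:super}
Assume \eqref{eq:T}, and let $\phi(z)$ be negative binomial with $\ve(z)=\alpha z$ and $\nu^2(z)=\beta zL(z)$ for large $z$. Here $m\alpha>1$, and $L$ is fixed: either $L(z)=(\log z)^p$ with $p>0$, or $L(z)=z^p$ with $0<p<1$. Unless $m\alpha$ and $m^2\beta$ are the same for both processes, $d$ is bounded away from zero. If they are the same, then $d\asymp|\alpha_Z\sigma_Z^2-\alpha_X\sigma_X^2|/L$. So differences in $\alpha\sigma^2$ can be detected exactly when $L(z)=(\log z)^p$ with $p\le1/2$. In all the other cases $\sigma^2$ cannot be estimated consistently, even if the control is known.
\end{exmp}

\begin{exmp}
Asymptotic normality cannot be omitted from Theorem \ref{thm:moments}. Let $b=\lfloor\sqrt z\rfloor$, let $\phi_Z(z)=z\pm b$ with equal probabilities, and let $\phi_X(z)=z-b^2+\poi(b^2)$. With a common offspring distribution and $m>1$, we have $d\equiv0$. However, $(Z_1-mz)/\sqrt z$ converges in law to a mixture of two different normal laws, while $(X_1-mz)/\sqrt z$ has a normal limit. The one-step Hellinger distance is thus bounded away from zero, and the processes are distinguishable by Lemma \ref{lem:kls}.
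\end{exmp}

We now identify the estimable parameters of a large class. Fix $1=q_1>\dots>q_p>1/2$. Let $\Pi^{(q)}$ consist of all CBPs that satisfy \eqref{eq:T}, have an asymptotically normal control, and for which
\[
\mu(z)=\sum_{j=1}^pa_jz^{q_j}+a_0\sqrt z+O(z^{1/2-r}),\qquad\V(Z_1\mid Z_0=z)=bz+O(z^{1-r})
\]
for some $a_1>1$, $b>0$, $r>0$ and real $a_0,a_2,\dots,a_p$. Let $\hat a_1,\dots,\hat a_p$ solve the linear system
\[
Z_{k+1}=\sum_{j=1}^p\hat a_jZ_k^{q_j},\qquad n-p\le k<n .
\]
Form the residuals $(Z_{k+1}-\sum_{j\ge1}\hat a_jZ_k^{q_j})/\sqrt{Z_k}$ for $n/4<k\le n/2$. Let $\hat a_0$ be their median, and let $\hat a_0+\hat b^{1/2}$ be their quantile of order $\P(N\le1)$.

\begin{theorem}\label{thm:est2}
On $\Pi^{(q)}$, the estimator $(\hat a_0,\dots,\hat a_p,\hat b)$ is strongly consistent for $(a_0,\dots,a_p,b)$. Every parameter that has a weakly consistent estimator on $\Pi^{(q)}$ is a function of this vector.
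\end{theorem}

\subsection{Control by a random environment}\label{sec:env}

Suppose that each generation draws an independent copy of a variable $\eta>0$, and that
\begin{equation}\label{eq:env}
\phi(z)\sim\poi(z\eta)\ \text{ given }\eta,\qquad\E\eta<\infty,\qquad\E\log(m\eta)>0 .
\end{equation}
Then (A2) and (A3) hold, as we check in Section \ref{sec:proofenv}, and $\nu^2(z)=z\,\E\eta+z^2\V\eta$. Demographic stochasticity enters through
\[
\kappa:=\frac{\E\xi^2}{m}=m+\frac{\sigma^2}{m}.
\]
We say that $\eta$ has \textit{finite entropy} if it has a density $f$ with $\int f|\log f|<\infty$.

\begin{theorem}\label{thm:env}
Let $Z$ and $X$ satisfy \eqref{eq:env} and \eqref{eq:T}. They are indistinguishable if and only if $m_Z\eta_Z$ and $m_X\eta_X$ have the same law and at least one of the following holds:
\begin{enumerate}
\item[(i)] $\kappa_Z=\kappa_X$;
\item[(ii)] $\eta_Z$ has finite entropy.
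\end{enumerate}
\end{theorem}

For a gamma or lognormal environment, every estimable parameter is therefore a function of the law of $m\eta$. In particular $\sigma^2$ cannot be estimated, even if the law of $\eta$ is known. In contrast, a single atom makes $\kappa$ estimable when the law of $\eta$ is unknown. Put $V_k:=2\sqrt{Z_{k+1}/Z_k}$ and
\[
\Psi_n(t):=\frac1{n^2}\sum_{k=n}^{2n-1}\sum_{l=3n}^{4n-1}e^{-tZ_k(V_k-V_l)^2/2},\qquad
\rho_n:=\frac{\Psi_n(1)^2}{\Psi_n(2)^2},\qquad\hat\kappa_{4n}:=\frac{\rho_n-1}{2-\rho_n},
\]
keeping the estimate unchanged between multiples of four.

\begin{theorem}\label{thm:est3}
On the class of all CBPs satisfying \eqref{eq:env} for which $\eta$ has an atom, $\hat\kappa_n$ is weakly consistent for $\kappa$.
\end{theorem}

\subsection{Observed progenitor numbers}\label{sec:prog}

\begin{theorem}\label{thm:prog}
In \textbf{S3}, two CBPs are indistinguishable if and only if \eqref{eq:offspring} holds and the function $z\mapsto H^2(\L(\phi_Z(z)),\L(\phi_X(z)))$ is $Z$-summable.
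\end{theorem}

Under the hypotheses of \cite[Theorem 3.12]{BHK}, this function decays polynomially by \cite[Lemma 5.7]{BHK}, so that theorem is a special case.

\section{Concluding remarks}\label{sec:conclusion}

Ecologists are advised not to estimate demographic and environmental stochasticity from one series of counts \cite{LES}, and \cite{BHK} justified this advice for controls of linear variance. Example \ref{ex:super} and Theorem \ref{thm:env} give a stronger conclusion for smooth controls of larger variance: knowing the environmental distribution exactly does not help. Theorem \ref{thm:est3} shows that the advice has exceptions.

Two matters are not settled here. Infinite offspring variance lies outside our assumptions. Also, for atomless environments of infinite entropy, we prove that different values of $\kappa$ are distinguishable, but we obtain a consistent estimator only on countable classes.

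\section{Proofs of the criteria}\label{sec:proofs}

Constants $c,C>0$ may change from line to line. They may depend on the processes, but not on $z,k,j$ or $n$. We write $B_j:=[2^j,2^{j+1})\cap\N_1$, and $\F_n$ for the history up to time $n$.

We use the following standard facts. The function $H$ is a metric, it does not increase under a Markov kernel, and $H^2\le\|\cdot\|_{TV}\le\sqrt2H$. For two joint laws with the same first marginal, $H^2$ is the average of the conditional values of $H^2$. For normal laws, with $x=(a_1-a_2)^2/(v_1+v_2)$ and $y=(v_1-v_2)^2/(v_1+v_2)^2$,
\begin{equation}\label{eq:gauss}
H^2\big(\nor(a_1,v_1),\nor(a_2,v_2)\big)=1-(1-y)^{1/4}e^{-x/4}\in\big[1-e^{-(x+y)/4},\ x+y\big].
\end{equation}
For laws indexed by $z$, we write $P(z)\approx Q(z)$ if $H^2(P(z),Q(z))$ is negligible.

\subsection{Proofs for Section \ref{sec:framework}}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
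Fix $0<r<\E\Lambda$. By Chebyshev's inequality,
\[
\P_z\big(Z_1<e^{-r}m\phi(z)\big)\le\P(\phi(z)<\sqrt z)+Cz^{-1/2}.
\]
The right side is negligible, by (A3) and the integrability of $\Lambda$. Hence there is a negligible $\delta'\le1$ with $\P_z(Z_1<ze^x)\le\P(\Lambda-r<x)+\delta'(z)$ for all $x$. Couple $\log(Z_1/z)$ and $\Lambda-r$ through their quantile functions, shifting the uniform variable by $\delta'(z)$ modulo one. Doing so at each step, we construct the chain together with i.i.d.\ copies $\Lambda_n$ of $\Lambda-r$, with $\Lambda_{n+1}$ independent of $\F_n$, such that
\begin{equation}\label{eq:fail}
\P\big(Z_{n+1}<Z_ne^{\Lambda_{n+1}}\mid\F_n\big)\le\delta'(Z_n).
\end{equation}
Let $\Sigma_n:=\Lambda_1+\dots+\Lambda_n$, let $T$ be the first $n\ge1$ with $Z_n<Z_{n-1}e^{\Lambda_n}$, and let $G:=\{T=\infty\}$. Up to a null set, $G\subseteq\G$.

Choose $L$ such that $p:=\P(\Sigma_n\ge\log2\text{ for all }n\ge L)>0$. After a visit to $B_j$ at a time $n<T$, with conditional probability at least $p$ there is no visit to $B_j$ during $[n+L,T)$. The number of visits before $T$ therefore exceeds $iL$ with probability at most $(1-p)^i$, and
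\begin{equation}\label{eq:green}
\E_z\#\{n<T:Z_n\in B_j\}\le L/p\qquad\text{for all $z\ge1$ and $j\ge0$.}
\end{equation}
By \eqref{eq:fail} and \eqref{eq:green},
\[
\P_z(G^c)\le\P\big(\inf_n\Sigma_n<-\tfrac12\log z\big)+\frac Lp\sum_{j:\,2^{j+1}>\sqrt z}\max_{B_j}\delta'\longrightarrow0 .
\]
Thus $\P_z(\G)\to1$. Moreover, if an event $A$ is invariant under the time shift and contains $G$ almost surely for every initial size, then L\'evy's zero--one law gives $\1_A=\lim_n\P_{Z_n}(A)=1$ on $\G$. It is therefore enough to prove (i) and (ii) on $G$.

Part (i) on $G$ is immediate from \eqref{eq:green}. For (ii), fix $K$ and let $A_j$ be the event that the chain visits $[2^j,K2^j]$. Suppose that $2^j>z$. On $G\setminus A_j$ the chain jumps over this interval, so Markov's inequality, (A2) and \eqref{eq:green} give
\[
\P_z(G\setminus A_j)\le\frac{C}{K2^j}\,\E_z\sum_{n<T}Z_n\1\{Z_n<2^j\}\le\frac CK,
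\]
with $C$ independent of $K$. Let $F:=G\cap\{\sum_ng(Z_n)\le M\}$ and $g_j:=\min_{[2^j,K2^j]}g$. Each state lies in at most $1+\log_2K$ of the intervals, so
\[
(1+\log_2K)M\ge\sum_{j:\,2^j>z}g_j\,\P_z(F\cap A_j)\ge\sum_{j:\,2^j>z}g_j\,\big(\P_z(F)-C/K\big).
\]
Since $\sum_jg_j=\infty$, we get $\P_z(F)\le C/K$. As $K$ and $M$ are arbitrary, (ii) follows.

Finally, (i), \eqref{eq:fail} and the conditional Borel--Cantelli lemma show that on $\G$ we have $Z_{n+1}\ge Z_ne^{\Lambda_{n+1}}$ for all large $n$. Part (iii) follows because $\Sigma_n/n\to\E\Lambda-r>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Fix the initial size. Along a subsequence, a weakly consistent estimator converges almost surely on $\G$ under both of two given laws. If the limits differ, the restricted laws are singular.

Conversely, enumerate the laws as $P^1,P^2,\dots$, and let $\bar P$ be a mixture of them with positive weights. Taking countable intersections and unions of separating sets, we find for each value $t$ of $\theta$ an event $A_t\subseteq\G$ such that $P^i(\G\setminus A_t)=0$ if $\theta_i=t$ and $P^i(A_t)=0$ otherwise. These events are disjoint up to $\bar P$-null sets. Let $\hat\theta_n$ be the value $t$ with $\bar P(A_t\mid\F_n)>1/2$, if there is one. By L\'evy's zero--one law, $\hat\theta_n=\theta_i$ eventually, $P^i$-almost surely on $\G$.
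\end{proof}

The next lemma is a version of the criterion of \cite{KLS}. We include the proof because our transition probabilities need not have the same support.

\begin{lemma}\label{lem:kls}
Under either observation scheme, let $h(z)$ be the squared Hellinger distance between the laws of the next observation from population size $z$. Then $Z$ and $X$ are indistinguishable if and only if $h$ is $Z$-summable.
\end{lemma}

\begin{proof}
Work under the law of $Z$. Let $R_k^2$ be the ratio of the transition probability of $X$ to that of $Z$, evaluated at the observed step from $k$ to $k+1$, and let $h_k$ be the squared Hellinger distance at that step. Then
\[
\E(R_k\mid\F_k)=1-h_k,\qquad\E\big((R_k-1)^2\mid\F_k\big)\le2h_k .
\]
The product $L:=\prod_kR_k^2$ converges almost surely to the density of the absolutely continuous part of the law of $X$. So the processes are indistinguishable exactly when $\P_z(\G,L>0)>0$ for some $z\ge1$.

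With $0/0:=0$, the product $\prod_{k<n}R_k/(1-h_k)$ is a non-negative supermartingale and has a finite limit. Hence $L=0$ on $\{\sum_kh_k=\infty\}$.

On $\{\sum_kh_k<\infty\}$, the series $\sum_k(R_k-1)^2$ converges, and so does the martingale $\sum_k(R_k-1+h_k)$, whose conditional variances are summable. Thus $\prod_{k\ge n}R_k>0$ for all large $n$. If $h$ is $Z$-summable, there are therefore $n$ and $y\ge1$ such that $\G\cap\{Z_n=y,\ \prod_{k\ge n}R_k>0\}$ has positive probability. The Markov property gives $\P_y(\G,L>0)>0$.
\end{proof}

Let $U$ be an independent uniform variable on $[0,1)$. Adding $U$ to integer-valued variables does not change their Hellinger distance. Let $S_k$ be a sum of $k$ independent copies of $\xi$, put $\zeta:=\xi-m$, and define
\[
e(k):=\frac1{\sqrt k}+\E\bigg[\zeta^2\min\Big(\frac{|\zeta|}{\sqrt k},\frac{\sqrt k}{|\zeta|}\Big)\bigg].
\]
The sum $\sum_j\max_{k\in B_j}\min(y/\sqrt k,\sqrt k/y)$ is bounded uniformly in $y>0$, so $e$ is negligible.

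\begin{lemma}\label{lem:clt}
For large $k$, $\|\L(S_k+U)-\nor(mk,ks^2(k))\|_{TV}\le Ce(k)$.
\end{lemma}

\begin{proof}
Write $s=s(k)$, $\psi(t)=\E e^{it\zeta}$ and $\psi_0(t)=e^{-s^2t^2/2}$. By (A1), for large $k$, both $|\psi(t)|$ and $\psi_0(t)$ are at most $e^{-ct^2}$ on $[-\pi,\pi]$. Also $|\psi'(t)|$ and $|\psi_0'(t)|$ are at most $\sigma^2|t|$. Splitting according to whether $\zeta^2\le k$, Taylor's formula gives
\begin{align*}
|\psi(t)-1+s^2t^2/2|&\le|t|^3\,\E[|\zeta|^3;\zeta^2\le k]+2|t|\,\E[|\zeta|;\zeta^2>k],\\
|\psi'(t)+s^2t|&\le t^2\,\E[|\zeta|^3;\zeta^2\le k]+2\,\E[|\zeta|;\zeta^2>k].
\end{align*}
At $t=u/\sqrt k$ it follows that $k|\psi-\psi_0|+\sqrt k\,|\psi'-\psi_0'|\le C(1+u^4)e(k)$. Put $F(u)=\psi(u/\sqrt k)^k$ and $F_0(u)=e^{-s^2u^2/2}$. Applying $|a^n-b^n|\le n|a-b|\max(|a|,|b|)^{n-1}$ with $n=k$ and $n=k-1$, we obtain
\begin{equation}\label{eq:fourier}
|F-F_0|+|F'-F_0'|\le Ce(k)e^{-cu^2},\qquad|u|\le\pi\sqrt k .
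\end{equation}

The characteristic function of $(S_k+U-mk)/\sqrt k$ is $F_1(u)=F(u)w(u/\sqrt k)$, where $w(t)=(e^{it}-1)/(it)$. Since $|w(t)-1|\le|t|$ and $|w'|\le1$, the bound \eqref{eq:fourier} also holds with $F_1$ in place of $F$.

Now let $u=2\pi l\sqrt k+u'$ with $l\ne0$ an integer and $|u'|\le\pi\sqrt k$. The functions $|F|$ and $|F'|$ have period $2\pi\sqrt k$, while $|w(u/\sqrt k)|\le C|u'|/(|l|\sqrt k)$ and $|w'(u/\sqrt k)|\le C/|l|$. Hence
\[
|F_1(u)|+|F_1'(u)|\le Ck^{-1/2}|l|^{-1}e^{-cu'^2}.
\]
The tails of $F_0$ and $F_0'$ beyond $\pi\sqrt k$ are exponentially small. Altogether, $\|F_1-F_0\|_2+\|F_1'-F_0'\|_2\le Ce(k)$. If $\Delta$ is the difference of the two densities, then $\|\Delta\|_1^2\le\pi\int(1+x^2)\Delta(x)^2dx$ by Cauchy--Schwarz, and Plancherel's theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:channel}
Given $Z_0=z$, and writing $\phi=\phi(z)$ for the number of progenitors,
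\begin{equation}\label{eq:root}
\L\big(\phi,\,2\sqrt{Z_1+U}\big)\approx\L\big(\phi,\,2\sqrt{m\phi}+s(z)N/\sqrt m\big).
\end{equation}
If $\nu^2(z)/z^2$ is negligible, then also
\begin{equation}\label{eq:linear}
\L(Z_1+U)\approx\L\big(m\phi+s(z)\sqrt{\ve(z)}\,N\big).
\end{equation}
Under \eqref{eq:T}, $s(z)$ may be replaced by $\sigma$ in both statements.
\end{lemma}

\begin{proof}
We first condition on $\phi=k$. With $\beta=s(k)/(4m\sqrt k)$,
\[
\Big(\sqrt{mk}+\frac{s(k)}{2\sqrt m}N\Big)^2=mk+s(k)\sqrt k\,(N+\beta N^2).
\]
Let $\gamma$ be the standard normal density. On $|x|\le1/(4\beta)$ the map $x\mapsto x+\beta x^2$ is increasing, and
\[
|\gamma(x)-\gamma(x+\beta x^2)(1+2\beta x)|\le C\beta(1+|x|^3)\gamma(x/2).
\]
A change of variables gives $\|\L(N+\beta N^2)-\L(N)\|_{TV}\le C\beta$. Combine this with Lemma \ref{lem:clt} and apply the map $y\mapsto2\sqrt{|y|}$. The resulting absolute value can be removed at a cost exponentially small in $k$. Finally, use \eqref{eq:gauss} to replace $s(k)$ by $s(z)$. We find $k_0\ge2$ such that, for $k,z\ge k_0$, both
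\begin{equation}\label{eq:two}
H^2\big(\L(S_k+U),\nor(mk,ks^2(z))\big)\quad\text{and}\quad H^2\big(\L(2\sqrt{S_k+U}),\nor(2\sqrt{mk},s^2(z)/m)\big)
\end{equation}
are at most $C(e(k)+|s^2(k)-s^2(z)|)$.

Next we average over $k$. Define the summable sequence $c_i$ and the non-decreasing functions $\omega_j$ by
\[
c_i:=C\big(\max_{B_i}e+s^2(2^{i+1})-s^2(2^i)\big)+\1\{2^i<k_0\},\qquad\omega_j(x):=1\wedge\sum_{i\ge0:\,|i-j|\le x+1}c_i .
\]
For $z\in B_j$ and every $k\ge0$, both quantities in \eqref{eq:two} are at most $\omega_j(|\log_2(k/z)|)$. By (A2) and (A3), there is an integrable variable $D\ge0$ such that $\P(|\log_2(\phi/z)|>x)\le\P(D>x)+\delta(z)$ for all $x$ and $z$. The averages of \eqref{eq:two} over $k=\phi$ are thus at most $\E\omega_j(D)+\delta(z)$. They are negligible, because
\[
\sum_j\E\omega_j(D)\le(2\E D+3)\sum_ic_i<\infty .
\]
This proves \eqref{eq:root}, and also $\L(Z_1+U)\approx\L(m\phi+s(z)\sqrt\phi\,N)$. By \eqref{eq:gauss}, replacing $\sqrt\phi$ by $\sqrt{\ve(z)}$ in the last law costs at most $\nu^2(z)/\ve(z)^2$ in $H^2$. This gives \eqref{eq:linear}.

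Replacing $s(z)$ by $\sigma$ costs at most $C(\sigma^2-s^2(z))^2$. If $\tilde\zeta$ is an independent copy of $\zeta$, then
\begin{equation}\label{eq:tail}
\sum_z\frac{(\sigma^2-s^2(z))^2}z\le\E\big[\zeta^2\tilde\zeta^2\big(1+\log^+(\zeta^2\wedge\tilde\zeta^2)\big)\big]\le\Big(\E\big[\zeta^2(1+\log^+\zeta^2)^{1/2}\big]\Big)^2 .
\end{equation}
Under \eqref{eq:T} this is finite, so the cost is negligible by \eqref{eq:bv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be as in Lemma \ref{lem:kls}. It is unchanged when we add $U$ and apply $x\mapsto2\sqrt x$. By \eqref{eq:root} and the triangle inequality, each of $h(z)$ and $H^2(\Gamma_Z(z),\Gamma_X(z))$ is at most twice the other plus a negligible function. By Lemma \ref{lem:paths}(i), one is $Z$-summable exactly when the other is. Now apply Lemma \ref{lem:kls}. The version with $\sigma$ follows in the same way.
\end{proof}

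The same argument lets us replace the one-step laws by any laws related to them by $\approx$. We do so below without comment.

\begin{proof}[Proof of Proposition \ref{prop:uncountable}]
Let $\xi$ be uniform on $\{2,3\}$. Put $b(z)=\lfloor\sqrt{z/\log z}\rfloor$ for $z\ge9$ and $b(z)=0$ otherwise. Let $\Pi$ consist of the BGWP $X$, with $\theta=0$, and of the processes $Z^t$ with control $z+t_zb(z)$, where $t\in\{-1,1\}^{\N_0}$, with $\theta=1$. By \eqref{eq:linear} and \eqref{eq:gauss}, the relevant Hellinger function for $Z^t$ and $X$ is of order $1/\log z$. It is persistent, so these two processes are distinguishable.

Now choose the signs independently and uniformly. All trajectories are strictly increasing, so no sign is used twice. The averaged law is therefore that of the CBP $Z$ with control $z\pm b(z)$. By \eqref{eq:linear}, comparing $Z$ with $X$ amounts to comparing $\frac12\nor(a,1)+\frac12\nor(-a,1)$ with $\nor(0,1)$, where $a=mb(z)/(\sigma\sqrt z)$. Their squared Hellinger distance is at most their $\chi^2$-divergence, which is $\cosh(a^2)-1=O((\log z)^{-2})$. This is negligible, so $Z$ and $X$ are indistinguishable. But a weakly consistent estimator would converge to $0$ under $X$ and, by dominated convergence, to $1$ under $Z$. This contradicts Proposition \ref{prop:est}.
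\end{proof}

\subsection{Proofs for Section \ref{sec:known}}

\begin{proof}[Proof of Theorem \ref{thm:known}]
The function $g:=(s_Z^2-s_X^2)^2$ has bounded variation, so \eqref{eq:bv} applies to it. If $m_Z=m_X$, then conditioning on $\phi(z)$ and using \eqref{eq:gauss} gives $H^2(\Gamma_Z(z),\Gamma_X(z))\le Cg(z)$. Thus \eqref{eq:offspring} is sufficient.

Suppose that $\nu^2(z)=O(z)$. Then $Z_1/\ve(z)\to m_Z$ in probability, and likewise for $X$. If $m_Z\ne m_X$, the one-step Hellinger distance tends to one and the processes are distinguishable. If $m_Z=m_X=m$, consider the function $y\mapsto\cos\big(t(y/m-\ve(z))/\sqrt{\ve(z)}\big)$, with $t$ as in \eqref{eq:c}. Its mean under the right side of \eqref{eq:linear} is
\begin{equation}\label{eq:cos}
c(z)\exp\big(-t^2s^2(z)/(2m^2)\big).
\end{equation}
Since $c(z)\ge1/2$ and $\|\cdot\|_{TV}\le\sqrt2H$, the squared Hellinger distance between the two approximating laws is at least a positive multiple of $g(z)$ for large $z$. It is therefore persistent when the series in \eqref{eq:offspring} diverges.
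\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lockhart}]
The first statement follows from \eqref{eq:tail} and Theorem \ref{thm:known}. For the second, let $\P(\xi_Z=k)$ be proportional to $k^{-3}(\log k)^{-3/2}$ for $k\ge2$. Then $\E[\xi_Z^2(\log\xi_Z)^p]<\infty$ for all $p<1/2$, and $\sigma_Z^2-s_Z^2(z)\asymp(\log z)^{-1/2}$. Obtain $\xi_X$ by keeping the masses at $2$ and $3$, and replacing the conditional law on $\{4,5,\dots\}$ by a finitely supported law on that set with the same first two moments. Such a law exists by Carath\'eodory's theorem. The two BGWPs have equal offspring means and variances, but the terms of the series in \eqref{eq:offspring} are of order $1/(z\log z)$. So they are distinguishable.
\end{proof}

\subsection{Proofs for Section \ref{sec:unknown}}

For every Borel set $A$, the function $y\mapsto\P(y+\tau N\in A)$ has third derivative bounded by $C\tau^{-3}$. Let $Y$ be a sum of independent variables $\chi_i$. Replacing them one at a time by normal variables with the same mean and variance, as in Lindeberg's method, gives
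\begin{equation}\label{eq:lindeberg}
\big\|\L(Y+\tau N)-\nor(\E Y,\V Y+\tau^2)\big\|_{TV}\le C\tau^{-3}\sum_i\E|\chi_i-\E\chi_i|^3 .
\end{equation}
If $Y\sim\poi(\lambda)$, splitting it into $\lceil\lambda\rceil$ equal Poisson summands bounds the left side by $C(1+\lambda)\tau^{-3}$.

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Case (i) is \eqref{eq:lindeberg} with $\tau^2=cz$. In the setting of \cite{BHK} there are $\Theta(z)$ i.i.d.\ summands. They are non-negative and their first three cumulants are bounded, so their third absolute moments are bounded. The two functions in (i) are then $O(z^{-1})$ and $O(z^{-1/2})$.

In case (ii), $\phi(z)$ is Poisson with a gamma-distributed mean $Y$, where $\E Y=\ve(z)$ and $\V Y=\nu^2(z)-\ve(z)$. Conditioning on $Y$, and using \eqref{eq:lindeberg} and then \eqref{eq:gauss},
\[
\L\big(\phi(z)+\sqrt{cz}\,N\big)\approx\L\big(Y+\sqrt{Y+cz}\,N\big)\approx\L\big(Y+\sqrt{\ve(z)+cz}\,N\big),
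\]
with errors $O(z^{-1/2})$ and $O(\nu^2(z)/z^2)$. By Stirling's formula, a gamma law of shape $r$ is within $O(r^{-1/2})$ in total variation of the normal law with the same mean and variance. Here $r\ge\ve(z)^2/\nu^2(z)$, so this error is negligible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Choose $c>0$ such that $m^2cz\le s^2(z)\ve(z)$ for large $z$. In the definition of asymptotic normality, multiply by $m$ and add independent normal noise of variance $s^2(z)\ve(z)-m^2cz$. Together with \eqref{eq:linear}, this gives
\begin{equation}\label{eq:normal}
\L(Z_1+U\mid Z_0=z)\approx\nor(\mu(z),v(z)).
\end{equation}
Under \eqref{eq:T} the same holds with $\sigma$ in place of $s(z)$, which turns $v(z)$ into the conditional variance. By \eqref{eq:gauss}, the squared Hellinger distance between the two normal laws is of order $1\wedge d^2(z)$. Lemma \ref{lem:kls} now gives the criterion, and \eqref{eq:bv} gives the series test.
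\end{proof}

\subsection{Proofs for Section \ref{sec:env}}\label{sec:proofenv}

Under \eqref{eq:env} we have $\E|\log\eta|<\infty$. Hence
\[
\delta_0(z):=\E\big[1\wedge(z\eta)^{-1/2}\big]\le\P(\eta<z^{-1/2})+z^{-1/4}
\]
is negligible. For $r>0$, Chebyshev's inequality gives $\P(\phi(z)<e^{-r}z\eta)\le C\delta_0(z)$. So (A3) holds with $\Lambda=\log(m\eta)-r$ for small $r$, and (A2) is clear.

Let $V$ be a variable with finite variance. Write $f_t$ for the density of $V+\sqrt t\,N$, and $I(t):=\int(f_t')^2/f_t$ for its Fisher information. Let $\ent$ denote differential entropy, taken to be $-\infty$ when there is no density. It is classical that $I$ is non-increasing, that $I(t)\le1/t$, and that
\begin{equation}\label{eq:debruijn}
\int_0^aI(t)\,dt=2\big(\ent(V+\sqrt a\,N)-\ent(V)\big),
\end{equation}
where both sides may be infinite. This is the integrated form of de Bruijn's identity; see \cite{Barron}.

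\begin{lemma}\label{lem:entropy}
Let $0<a<b$ and $g(z):=H^2(f_{a/z},f_{b/z})$. Then $g$ is negligible if $\ent(V)>-\infty$, and persistent otherwise.
\end{lemma}

\begin{proof}
Put $t_j=a2^{-j}$ and $J_j=t_jI(t_j)\le1$. By \eqref{eq:debruijn} and monotonicity, $\sum_jJ_j<\infty$ exactly when $\ent(V)>-\infty$. Since $\|(\sqrt{f_u})'\|_2^2=I(u)/4$,
\begin{equation}\label{eq:shift}
\big\|\sqrt{f_u(\cdot-y)}-\sqrt{f_u}\big\|_2^2\le y^2I(u)/4 .
\end{equation}
The density $f_{b/z}$ is a mixture of shifts of $f_{a/z}$. By convexity of $H^2$ we get $g(z)\le(b-a)I(a/z)/(8z)$, which is at most $CJ_{j+1}$ for $z\in B_j$. This proves the first assertion.

For the second, we claim that for all $t,u>0$,
\begin{equation}\label{eq:reverse}
2tI(2t)\le160\,H^2(f_t,f_u)+15\,tI(u).
\end{equation}
Let $\psi=\sqrt{f_t}$. Differentiating the convolution of $f_t$ with the $\nor(0,t)$ density, and using $\E N=0$,
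\[
\sqrt t\,f_{2t}'(x)=-\E\big[N\big(\psi(x-\sqrt tN)^2-\psi(x)^2\big)\big].
\]
Since $f_t\le\sqrt2f_{2t}$, we have $\E(\psi(x-\sqrt tN)+\psi(x))^2\le2f_{2t}(x)+2f_t(x)\le5f_{2t}(x)$. Applying the Cauchy--Schwarz inequality, dividing by $f_{2t}(x)$ and integrating, we obtain
\[
tI(2t)\le5\,\E\big[N^2\|\psi(\cdot-\sqrt tN)-\psi\|_2^2\big].
\]
Comparing $\psi$ with $\sqrt{f_u}$ and using \eqref{eq:shift} gives $\|\psi(\cdot-y)-\psi\|_2^2\le16H^2(f_t,f_u)+y^2I(u)/2$. As $\E N^4=3$, this proves \eqref{eq:reverse}.

Fix $K\ge2$ and put $i=\lceil32aK/(b-a)\rceil$. Let $j\ge5$, $z\in[2^j,K2^j]$ and $w=(b-a)/z$. Further convolution does not increase $H$, so $H^2(f_y,f_{y+w})\le g(z)$ for every $y\ge a/z$, and in particular for $y\ge t_j$. With $u=t_j+iw\ge32t_j$, the triangle inequality gives $H^2(f_{t_j},f_u)\le i^2g(z)$. Hence \eqref{eq:reverse} with $t=t_j$ yields
\[
J_{j-1}\le160\,i^2\min_{2^j\le z\le K2^j}g(z)+\tfrac12J_{j-5}.
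\]
Summing over $5\le j\le n$ and using $J_j\le1$,
\[
\frac12\sum_{j=4}^{n-1}J_j\le2+160\,i^2\sum_{j=5}^n\ \min_{2^j\le z\le K2^j}g(z).
\]
So $g$ is persistent when $\sum_jJ_j=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:env}]
Given $Z_0=z$, the ratio $Z_1/z$ converges in law to $m\eta$. If the two laws of $m\eta$ differ, the one-step Hellinger distance is bounded away from zero and the processes are distinguishable. Assume from now on that these laws agree, and put $V=2\sqrt{m\eta}$, which has finite variance.

We use the version of $\Gamma$ with $\sigma$. Condition on $\eta$, and suppose that $\lambda=z\eta\ge1$. Then
\[
2\sqrt\phi=2\sqrt\lambda+\frac{\phi-\lambda}{\sqrt\lambda}-\frac{(\sqrt\phi-\sqrt\lambda)^2}{\sqrt\lambda},\qquad\E(\sqrt\phi-\sqrt\lambda)^2\le1 .
\]
Because $\Gamma$ contains independent normal noise of fixed variance, dropping the last term costs at most $C\lambda^{-1/2}$ in total variation. By \eqref{eq:lindeberg} with $\tau=\sigma\sqrt\lambda/m$, replacing $(\phi-\lambda)/\sqrt\lambda$ by a standard normal variable has a cost of the same order. Averaging over $\eta$, the total error is at most $C\delta_0(z)$. Therefore
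\[
\Gamma(z)\approx\L\big(\sqrt z\,V+\sqrt\kappa\,N\big).
\]
After rescaling, the processes are indistinguishable exactly when $H^2(f_{\kappa_Z/z},f_{\kappa_X/z})$ is $Z$-summable. This holds if $\kappa_Z=\kappa_X$. Otherwise, by Lemma \ref{lem:entropy}, it holds exactly when $\ent(V)>-\infty$. Finally, $\ent(V)=\ent(\eta)+\frac12\E\log(m/\eta)$, and the last expectation is finite. Since $\E\eta<\infty$ rules out $\ent(\eta)=+\infty$, the condition $\ent(V)>-\infty$ is equivalent to (ii).
\end{proof}

\subsection{Proof for Section \ref{sec:prog}}

\begin{proof}[Proof of Theorem \ref{thm:prog}]
Given $Z_0=z$, we have $Z_1/\phi(z)\to m$ in probability. If $m_Z\ne m_X$, the one-step Hellinger distance therefore tends to one, and the processes are distinguishable. If $m_Z=m_X$, the squared Hellinger distance between the two laws on the right of \eqref{eq:root} equals $1-(1-h_1(z))(1-h_2(z))$, where
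\[
h_1(z)=H^2\big(\L(\phi_Z(z)),\L(\phi_X(z))\big),\qquad h_2(z)=H^2\big(\nor(0,s_Z^2(z)),\nor(0,s_X^2(z))\big).
\]
This lies between $(h_1+h_2)/2$ and $h_1+h_2$. By \eqref{eq:gauss} and \eqref{eq:bv}, $h_2$ is negligible if the series in \eqref{eq:offspring} converges, and persistent otherwise. Lemmas \ref{lem:paths} and \ref{lem:kls} complete the proof.
\end{proof}

\section{Proofs of the consistency results}\label{sec:consistency}

All limits in this section are taken on $\G$, and implied constants may depend on the trajectory. We use two standard facts about variables $R_k$ that are $\F_{k+1}$-measurable. First, if $\E(R_k^2\mid\F_k)$ is bounded, then $|R_k|\le k$ eventually, by the conditional Borel--Cantelli lemma. Second, for bounded $f$, the averages of $f(R_k)-\E(f(R_k)\mid\F_k)$ over $n/4<k\le n/2$, or over $n\le k<2n$, tend to zero almost surely, by the martingale strong law \cite[Theorem 2.18]{HH}. We also use that $Z_n$ grows exponentially, by Lemma \ref{lem:paths}(iii).

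\begin{proof}[Proof of Theorem \ref{thm:est1}]
Let $R_k:=(Z_{k+1}/m-\ve(Z_k))/\sqrt{\ve(Z_k)}$. Its conditional second moment is bounded for large $Z_k$, so $|R_k|\le k$ eventually. Hence $Z_{k+1}=O(Z_k)$ and $\hat m_n-m=O(n/\sqrt{Z_{n-1}})\to0$. By Lemma \ref{lem:paths}(iii),
\[
\max_{n/4<k\le n/2}|\hat R_{k,n}-R_k|=O\Big(n\max_{k\le n/2}\sqrt{Z_k/Z_{n-1}}\Big)\to0 .
\]
By \eqref{eq:linear} and \eqref{eq:cos}, $\E(\cos(tR_k)\mid\F_k)=c(Z_k)e^{-t^2\sigma^2/(2m^2)}+o(1)$. Since $c(Z_k)\ge1/2$ eventually, the ratio inside the logarithm defining $\hat\sigma_n^2$ tends almost surely to $e^{-t^2\sigma^2/(2m^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est2}]
Let $R_k:=(Z_{k+1}-\sum_{j\ge1}a_jZ_k^{q_j})/\sqrt{Z_k}$. Again $|R_k|\le k$ eventually, so $Z_{k+1}/Z_k\to a_1$. The variables $x_j:=(\hat a_j-a_j)Z_n^{q_j}$ satisfy
\[
\sum_{j=1}^p(Z_{n-i}/Z_n)^{q_j}x_j=R_{n-i}\sqrt{Z_{n-i}},\qquad1\le i\le p .
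\]
The matrix of this system tends to $(a_1^{-iq_j})_{i,j}$. This is an invertible matrix of Vandermonde type, because the numbers $a_1^{-q_j}$ are distinct and non-zero. Hence $\hat a_j-a_j=O(nZ_n^{1/2-q_j})\to0$ for $j\ge1$.

For $n/4<k\le n/2$, the $k$th residual differs from $R_k$ by $O\big(n\sum_j(Z_k/Z_n)^{q_j-1/2}\big)$. This tends to zero uniformly in $k$, by Lemma \ref{lem:paths}(iii). By \eqref{eq:normal}, the conditional law of $R_k$ converges weakly to $\nor(a_0,b)$. Applying the strong law to a countable convergence-determining family of bounded Lipschitz functions, we see that the empirical law of the residuals converges weakly to $\nor(a_0,b)$ almost surely. Its quantiles therefore converge, so $\hat a_0\to a_0$ and $\hat b\to b$.

Two members of $\Pi^{(q)}$ with the same vector $(a_0,\dots,a_p,b)$ have $d^2(z)=O(z^{-r})$ for some $r>0$. The last assertion follows from Theorem \ref{thm:moments} and Proposition \ref{prop:est}.
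\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est3}]
Let $\eta_k$ be the environment of the step from $k$ to $k+1$, include it in $\F_{k+1}$, and put $W_k:=\sqrt{Z_k}\,(V_k-2\sqrt{m\eta_k})$. Given $Z_k=z$ and $\eta_k=y$, the variable $Z_{k+1}$ is compound Poisson with mean $zym$ and variance $zy\,\E\xi^2$. By the central limit theorem and the delta method, the conditional law of $W_k$ tends to $\nor(0,\kappa)$ as $z\to\infty$. In particular, the $W_k$ are bounded in probability on $\G$. Now
\[
\sqrt{Z_k}\,(V_k-V_l)=2\sqrt{mZ_k}\,(\sqrt{\eta_k}-\sqrt{\eta_l})+W_k-W_l\sqrt{Z_k/Z_l}.
\]
Uniformly over the pairs $(k,l)$ in $\Psi_n$, we have $Z_k\to\infty$ and $Z_k/Z_l\to0$, while the law of $(\eta_k,\eta_l)$ is fixed. With $f(x)=e^{-tx^2/2}$, it follows that
\[
\max_{k,l}\E\Big[\1_{\G}\,\big|f\big(\sqrt{Z_k}(V_k-V_l)\big)-\1\{\eta_k=\eta_l\}f(W_k)\big|\Big]\to0 .
\]
Let $p(y):=\P(\eta=y)$. The average of $\1\{\eta_k=\eta_l\}$ over $l$ differs from $p(\eta_k)$ by at most $n^{-1/2}$ in $L^2$. Moreover,
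\[
\E\big(p(\eta_k)f(W_k)\mid\F_k\big)\to\E p(\eta)\,(1+t\kappa)^{-1/2}.
\]
By the strong law, $\Psi_n(t)$ converges in probability on $\G$ to this limit, which is positive because $\eta$ has an atom. Hence $\rho_n\to(1+2\kappa)/(1+\kappa)$ and $\hat\kappa_n\to\kappa$ in probability on $\G$.
\end{proof}

\end{document}
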